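\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Rational points on quartic surfaces: the first moment at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the average number of rational points of height at most $B$ on quartic surfaces in $\p^3$ of height at most $A$, with no condition on the relative size of $A$ and $B$. The range $B=O(A^2)$ was treated by Zanoli. Beyond it, lines and planes give two further main terms. When the points on lines are removed, we show that the logarithmic asymptotic persists for $B\leq A^{9/2-\eps}$. We deduce that almost all quartic surfaces of height $H$ have no rational point of height at most $H^{5-\eps}$.
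\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For a form $F$, let $\|F\|$ be the Euclidean norm of its coefficient vector. A quartic surface $V_F\subset\p^3$ over $\Q$ is given by a primitive integral quartic form $F$, unique up to sign, and its height is $H(V_F)=\|F\|$. Let $\mathcal F_A$ be the set of all such surfaces of height at most $A$, including the singular and reducible ones. The height of a rational point is the Euclidean norm of a representative $\x\in\Z^4_{\mathrm{prim}}$. Let $N_F(B)$ count the points of $V_F(\Q)$ of height at most $B$. We study
\[
\E_A(N_F(B))=\frac1{\#\mathcal F_A}\sum_{V_F\in\mathcal F_A}N_F(B).
\]
Write $C_m$ for the volume of the unit ball in $\R^m$ and $\nu:\R^4\to\R^{35}$ for the quartic Veronese map, and put
\[
\kappa_4=\int_{S^3}\frac{d\sigma(\bm t)}{\|\nu(\bm t)\|},\qquad
c_4=\frac{C_{34}\zeta(35)\kappa_4}{2C_{35}\zeta(34)\zeta(4)},
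\]
where $d\sigma$ is Euclidean surface measure.

The method of Le Boudec \cite{LeB} gives $\E_A(N_F(B))\sim c_4(\log B)/A$ when $B\to\infty$ and $B=o(A)$. Using ideas of Browning, Le Boudec and Sawin \cite{BLS}, Zanoli \cite[Theorem~1.1]{Zan} proved that
\begin{equation}\label{eq:zanoli}
\E_A(N_F(B))=c_4\frac{\log B}{A}+O\left(\frac1A+\frac{B^2}{A^5}+\frac{B^5}{A^{13}}\right).
\end{equation}
This is an asymptotic formula when $B^2=o(A^4\log B)$. She also observed that the surfaces through a fixed line prevent the one-term formula from holding any further.

Our first result covers all $A$ and $B$. If $L\subset\p^3$ is a rational line or plane, let $L(\Z)\subset\Z^4$ be its lattice, let $H(L)=\det L(\Z)$, and let $\Lambda_d(L)$ be the lattice of integral forms of degree $d$ vanishing on $L$. Define
\begin{align*}
c_{\mathrm{line}}&=\frac{C_2C_{30}\zeta(35)}{2C_{35}\zeta(2)\zeta(30)}\sum_{\text{lines }L}\frac1{H(L)\det\Lambda_4(L)},\\
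c_{\mathrm{plane}}&=\frac{C_3C_{20}\zeta(35)}{2C_{35}\zeta(3)\zeta(20)}\sum_{\text{planes }\Pi}\frac1{H(\Pi)\det\Lambda_4(\Pi)}.
\end{align*}
Both series converge, by \eqref{eq:dets} below.

\begin{theorem}\label{thm:all}
For all $A,B\geq2$ and $\eps>0$,
\[
\E_A(N_F(B))=c_4\frac{\log B}{A}+c_{\mathrm{line}}\frac{B^2}{A^5}+c_{\mathrm{plane}}\frac{B^3}{A^{15}}
+O_\eps\left(\frac1A+\frac{B^2}{A^{6-\eps}}+\frac{B^3}{A^{16-\eps}}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:all}
If $A,B\to\infty$ in any manner, then
\[
\E_A(N_F(B))\sim c_4\frac{\log B}{A}+c_{\mathrm{line}}\frac{B^2}{A^5}+c_{\mathrm{plane}}\frac{B^3}{A^{15}}.
\]
\end{corollary}

The two new terms come from a set of surfaces of density zero, and they hide the behaviour of a typical surface. Let $N_F^\circ(B)$ count only those points which lie on no line defined over $\Q$ and contained in $V_F$.

\begin{theorem}\label{thm:open}
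For $A\geq2$, $2\leq B\leq A^5$ and $\eps>0$,
\[
\E_A(N_F^\circ(B))=c_4\frac{\log B}{A}+O_\eps\left(\frac1A+\frac{B^2}{A^{10-\eps}}\right).
\]
In particular, $\E_A(N_F^\circ(B))\sim c_4(\log B)/A$ if $B\to\infty$ and $B\leq A^{9/2-\eps}$.
\end{theorem}

We do not claim that the exponent $9/2$ is optimal. The smooth surfaces through a fixed conic with a rational point contribute $\gg B/A^9$ for large $A$ and $B$, so it cannot be raised beyond $8$. We leave the range between these exponents open.

As in \cite{LeB,Zan}, we fix $\x$ and count points in the lattice of quartics vanishing at $\x$, and we follow \cite{Zan} in separating good from bad vectors. In \cite{BLS,Zan}, and in the work of Browning and Zanoli \cite{BZ} on cubic surfaces, such lattices are controlled through the linear forms vanishing at $\x$. These typically have size $\|\x\|^{1/3}$. We use quadratic forms, which typically have size $\|\x\|^{2/9}$. We compare the quadratic and quartic lattices in two ways. One is an arithmetic analogue of Castelnuovo's hyperplane section argument for curves. The other applies the theorems of Macaulay and Gotzmann to the ideal spanned by the small forms vanishing at $\x$.

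Let $M(V)$ be the least height of a rational point on $V$, with $M(V)=\infty$ if there is none. Zanoli \cite[Theorem~1.3]{Zan} showed that $M(V)>\psi(H(V))$ for almost all $V$ if $\psi(u)=o(u^{5/2})$. We double the exponent, up to $\eps$.

\begin{theorem}\label{thm:small}
For every $\eps>0$,
\[
\lim_{A\to\infty}\frac{\#\{V\in\mathcal F_A:M(V)>H(V)^{5-\eps}\}}{\#\mathcal F_A}=1.
\]
\end{theorem}

By restriction to a coordinate plane, any exponent above $5$ would give an exponent above $5$ for plane quartic curves. In that range $\p^2$ has more points of the given height than there are curves.

Section~\ref{sec:gon} contains the lattice estimates, and Section~\ref{sec:quadrics} bounds the number of points on small conics and quadrics. Theorems~\ref{thm:all} and~\ref{thm:open} are proved in Section~\ref{sec:moment}, and Theorem~\ref{thm:small} in Section~\ref{sec:height}.

\section{Geometry of numbers}\label{sec:gon}

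For $P\geq1$, let $\Xi(P)$ be the set of $\x\in\Z^4_{\mathrm{prim}}$ with $P\leq\|\x\|<2P$. We write $U\lap V$ if $U\ll_\eps P^\eps V$ for every $\eps>0$. The letter $K$ denotes a sufficiently large constant. All degrees and ranks are bounded, so $\|FF'\|\asymp\|F\|\|F'\|$.

\subsection*{Lattices}
Let $\Lambda$ be an integral lattice of rank $r$ with successive minima $\lambda_1\leq\dots\leq\lambda_r$. It has a \emph{reduced basis} $\bm b_1,\dots,\bm b_r$, for which $\|\sum t_i\bm b_i\|\asymp\max|t_i|\lambda_i$; see \cite[Lemma~1]{HB}. Let $\cN(\Lambda,Y)$ count the vectors in $\Lambda$ of norm at most $Y$, and let $\cN^*(\Lambda,Y)$ count the primitive ones. Then
\begin{equation}\label{eq:count}
\cN(\Lambda,Y)\asymp\prod_i\max(1,Y/\lambda_i),\qquad \prod_i\lambda_i\asymp\det\Lambda.
\end{equation}
In particular, $\cN(\Lambda,TY)\ll T^r\cN(\Lambda,Y)$ for $T\geq1$. We use these facts without comment.

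\begin{lemma}[{\cite[Lemma~3]{LeB}}]\label{lem:primitive}
If $\Lambda$ is primitive, $r\geq3$ and $\lambda_r\leq Y$, then
\[
\cN^*(\Lambda,Y)=\frac{C_r}{\zeta(r)}\frac{Y^r}{\det\Lambda}\left(1+O\left(\frac{\lambda_r}{Y}\right)\right)+O(Y\log 2Y).
\]
\end{lemma}

In particular,
\begin{equation}\label{eq:family}
\#\mathcal F_A=\frac{C_{35}}{2\zeta(35)}A^{35}(1+O(1/A)).
\end{equation}

\begin{lemma}\label{lem:generic}
Let $E$ be the span of the vectors in $\Lambda$ of norm at most $Y$. Let $f$ be a polynomial of bounded degree which is not identically zero on $E$. Then $f$ is non-zero at $\gg\cN(\Lambda,Y)$ vectors in $\Lambda$ of norm $O(Y)$. If $\lambda_r\leq Y$, then $f$ vanishes at $O(\cN(\Lambda,Y)\lambda_r/Y)$ vectors in $\Lambda$ of norm at most $Y$.
\end{lemma}

\begin{proof}
A non-zero polynomial of bounded degree vanishes on a proportion $O(1/U)$ of the integer points of a box with all sides at least $U\geq1$. Apply this to the box $|t_i|\leq KY/\lambda_i$, in a reduced basis of $\Lambda\cap E$.
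\end{proof}

Let $L$ be a rational line or plane, and let $s_1\leq s_2\leq\cdots$ be the minima of $L(\Z)$. For a form $g=\sum g_\alpha\bm z^\alpha$ on $L$, written in a reduced basis, put $|g|=\max|g_\alpha|\bm s^{-\alpha}$. This is comparable to the supremum of $g$ on the unit sphere of $L(\Z)\otimes\R$, and so to the least norm of a real form restricting to $g$. In particular, $|gg'|\asymp|g||g'|$. Every integral form on $L$ is the restriction of an integral form. The integral forms of degree $d$ on $L$ have covolume $\asymp\prod_{|\alpha|=d}\bm s^{-\alpha}$, and $\det\Lambda_d(L)$ is the reciprocal of this covolume. For a line $L$ and a plane $\Pi$ we obtain
\begin{equation}\label{eq:dets}
\det\Lambda_2(L)\asymp H(L)^3,\qquad\det\Lambda_4(L)\asymp H(L)^{10},\qquad\det\Lambda_4(\Pi)\asymp H(\Pi)^{20}.
\end{equation}
Multiplying linear forms by monomials shows that the minima of $\Lambda_d(L)$ are $O(H(L))$, and that those of $\Lambda_d(\Pi)$ are at most $H(\Pi)$.

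There are $O(D^4)$ lines and $O(D^4)$ planes of height at most $D$ \cite{Sch}. There are $O(s_1^5s_2^3)$ primitive rank-two lattices in $\Z^4$ with minima $\asymp s_1,s_2$ \cite[Lemma~3.19]{BLS}. A line $L$ has $O(1+B^2/H(L))$ rational points of height at most $B$ \cite[Lemma~1]{HB}.

\subsection*{Forms vanishing at a point}
For $\x\in\Z^4_{\mathrm{prim}}$, let $\Lambda_d(\x)$ be the lattice of integral forms of degree $d$ in $X_0,\dots,X_3$ vanishing at $\x$. It has rank $N_d-1$, where $N_d=\binom{d+3}3$, and determinant $\asymp\|\x\|^d$. For $d=4$ the determinant equals $\|\nu(\x)\|$. We write $\eta_1,\eta_2,\eta_3$ for the minima of $\Lambda_1(\x)$ and $\mu_1,\dots,\mu_9$ for those of $\Lambda_2(\x)$. Multiplication by a monomial preserves norms, so
\[
\lambda_{34}(\Lambda_4(\x))\leq\mu_9\leq\eta_3\ll\|\x\|.
\]
The next lemma is a variant of \cite[Lemma~3.20]{BLS}.

\begin{lemma}\label{lem:shape}
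The number of $\x\in\Xi(P)$ with $\eta_1\leq Y_1$ and $\eta_2\leq Y_2$ is $O(P^2Y_1^4Y_2^2)$. The number with $\eta_1\leq Y$ is $O(P^3Y^3)$, and the number with $\eta_3>Y$ is $\lap P^5/Y^3$.
\end{lemma}

\begin{proof}
If $\eta_i\asymp s_i$ for $i=1,2$, then the first two vectors of a reduced basis of $\Lambda_1(\x)$ cut out one of $O(s_1^5s_2^3)$ lines, of height $\asymp s_1s_2\ll P$. This gives $O(P^2s_1^4s_2^2)$ vectors. Sum over dyadic $s_1\leq s_2$, using $s_1s_2^2\ll P$ for the second claim and $s_1s_2\ll P/Y$ for the third.
\end{proof}

Let $I_d(Y)$ be the $\Q$-span of the forms in $\Lambda_d(\x)$ of norm at most $Y$. Then $\bigoplus_dI_d(Y)$ is an ideal. Put
\[
z_d(Y)=N_d-1-\dim I_d(Y),\qquad n_d=\cN(\Lambda_d(\x),A),\qquad Z_d=\frac{n_d\|\x\|^d}{A^{N_d-1}}.
\]
Thus $Z_d$ measures the excess of $n_d$ over the volume prediction. Since $z_d(Y)$ is the number of minima exceeding $Y$, we have
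\begin{equation}\label{eq:Z}
Z_d\asymp\exp\left(\int_A^\infty z_d(Y)\frac{dY}{Y}\right).
\end{equation}
For a subscheme $\mathcal C\subset\p^3$, let $\mathcal I_d(\mathcal C)$ be the space of forms of degree $d$ vanishing on $\mathcal C$.

\begin{lemma}\label{lem:macaulay}
Fix $\x$ and $Y$, and omit $Y$ from the notation. If $z_2=0,1,2,3,4$, then $z_4\leq0,1,4,5,8$ respectively. Moreover:
\begin{enumerate}
\item if $z_2=2$ and $z_4\geq3$, then $I_2=\mathcal I_2(L)$ for a rational line $L$ through $\x$;
\item if $(z_2,z_4)=(3,5)$, then $I_4\subset\mathcal I_4(L)$ for a rational line $L$;
\item if $(z_2,z_4)=(4,8)$, then $I_4=\mathcal I_4(\mathcal C)$ for a possibly singular plane conic $\mathcal C$ over $\Q$ through $\x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient by our ideal has Hilbert function $h_d=z_d+1$. Write $h_d=\sum_{i=j}^d\binom{a_i}i$ with $a_d>\dots>a_j\geq j\geq1$. Macaulay's theorem says that $h_{d+1}\leq\sum\binom{a_i+1}{i+1}$. Gotzmann's theorem says that, for an ideal generated in degree $d$, equality at this step implies equality at all later steps. See \cite[\S\S4.2--4.3]{BrH} for both.

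For $h_2=1,\dots,5$, Macaulay's bounds for $(h_3,h_4)$ are $(1,1)$, $(2,2)$, $(4,5)$, $(5,6)$ and $(7,9)$. Also, $h_3\leq3,4,6$ implies $h_4\leq3,5,7$ respectively, so $h_3$ is maximal in each of the cases (1)--(3). By Gotzmann's theorem, the ideal generated by $I_2$ then has Hilbert function $d+1$, $d+2$ or $2d+1$ for $d\geq2$. It therefore defines, respectively, a line, a scheme containing exactly one line, or a plane conic. The claims follow on comparing dimensions.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\delta>0$ and $\x\in\Xi(P)$. There is $\gamma\in\mathrm{GL}_4(\Z)$, with entries $\ll_\delta P^{O(\delta)}$, such that the coordinates of $\gamma\x$ are pairwise coprime and have modulus at least $P/2$.
\end{lemma}

\begin{proof}
We may assume that $|x_0|\geq P/2$. For $i=1,2,3$ in turn, replace $x_i$ by $x_i+\sum_{j\neq i}a_jx_j$, where $(a_j)$ lies in a cube of side $U$. Position the cube so that $a_0x_0$ dominates this expression. Let $m=|x_0\cdots x_{i-1}|$. By primitivity, the expression vanishes modulo a prime $p$ on a proportion at most $1/p$ of the residue classes. By inclusion--exclusion, it is coprime to $m$ for at least $U^3\varphi(m)/m-O(2^{\omega(m)}U^2)$ choices. This is positive for some $U\ll_\delta P^\delta$.
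\end{proof}

Passing from $\x$ to $\gamma\x$ changes norms, minima and the numbers $n_d$ by factors $P^{O(\delta)}$, and the passage is at most $P^{O(\delta)}$-to-one. When proving a bound with $\lap$, we may therefore assume that $\x$ is \emph{normalised}: its coordinates are pairwise coprime and $P/2\leq|x_i|\lap P$.

\begin{lemma}\label{lem:castelnuovo}
For $\x\in\Xi(P)$ we have $Z_{d+e}\lap Z_dZ_e$.
\end{lemma}

\begin{proof}
Assume that $\x$ is normalised. Let $\mathcal V_d(Y)$ be the set of values at $\x$ of the integral forms of degree $d$ and norm at most $Y$. Each such value is taken by at most $\cN(\Lambda_d(\x),2Y)$ forms of norm at most $Y$, and by at least $\cN(\Lambda_d(\x),Y)$ forms of norm at most $2Y$. For $Y=A$ or $2A$ it follows that
\[
\#\mathcal V_d(Y)\asymp A^{N_d}/n_d=A\|\x\|^d/Z_d.
\]
Now $\mathcal V_{d+e}(2A)$ contains $x_0^e\mathcal V_d(A)+x_1^d\mathcal V_e(A)$. Each class modulo $x_0^e$ contains $\lap A$ elements of $\mathcal V_e(A)$, and $x_1$ is coprime to $x_0$. Hence $\#\mathcal V_d(A)\,\#\mathcal V_e(A)\lap A\,\#\mathcal V_{d+e}(2A)$, which is the claim.
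\end{proof}

Finally, let $g$ be a non-zero integral form in $j$ variables with $\|g\|\ll P^{O(1)}$. Treating the zeros of $g$ trivially and using the divisor bound elsewhere, we get
\begin{equation}\label{eq:divisor}
\#\{(x_0,\dots,x_j):|x_i|\lap P,\ x_0\neq0,\ x_0\mid g(x_1,\dots,x_j)\}\lap P^j.
\end{equation}

\section{Points on conics and quadrics}\label{sec:quadrics}

By the matrix of an integral quadratic form we mean its Hessian. For a square integral matrix $\G$, let $\Delta_0(\G)$ be the greatest common divisor of the entries of $\adj\G$. We use two published estimates. The first is Heath-Brown's uniform bound $O_\eps(B^{2+\eps})$ for the number of rational points of height at most $B$ on an absolutely irreducible surface in $\p^3$ of fixed degree at least $2$ \cite[Theorem~9]{HB}. The second is the following.

\begin{lemma}[{\cite[Corollary~2]{BH05}}]\label{lem:conic}
Let $R_1,R_2,R_3\geq1$. The number of primitive zeros with $|z_i|\leq R_i$ of a non-singular integral ternary quadratic form with matrix $\G$ is
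\[
\ll\tau(|\det\G|)\left(1+\Delta_0(\G)^{1/2}\left(\frac{R_1R_2R_3}{|\det\G|}\right)^{1/3}\right),
\]
where $\tau$ is the divisor function.
\end{lemma}

Here $\Delta_0(\G)^{1/2}\leq|\det\G|^{1/3}$, because $\det\adj\G=(\det\G)^2$. For $Y\geq1$ and an $n\times n$ matrix $\G$, put
\[
\Omega(\G)=\min\left\{Y,\ \Delta_0(\G)+\frac{Y^n}{|\det\G|}\right\},
\]
with $\Omega(\G)=Y$ if $\G$ is singular.

\begin{lemma}\label{lem:average}
Fix the off-diagonal entries of a symmetric integral matrix $\G$. Let its diagonal entries be $2t_1,\dots,2t_n$, where the $t_i$ run independently over intervals of at least $Y$ integers. If all entries are $\ll P^{O(1)}$, then the mean of $\Omega(\G)$ is $\lap1$.
\end{lemma}

\begin{proof}
Let $\G'$ be the upper left $(n-1)\times(n-1)$ block, with $\det\G'=\Delta_0(\G')=1$ if $n=1$. By induction, it suffices to show that the mean over $t_n$ is $\lap\Omega(\G')$. We may assume that $\det\G'\neq0$.

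As $t_n$ varies, $\det\G$ runs through a progression of difference $2\det\G'$. So the mean of $\min\{Y,Y^n/|\det\G|\}$ is $\lap1+Y^{n-1}/|\det\G'|$.

Next, $\Delta_0(\G)$ divides $\det\G'$. The upper left block of $\adj\G$ is $2t_n\adj\G'$ plus a constant matrix. Hence a given $d\mid\det\G'$ divides $\Delta_0(\G)$ for a proportion $O(\Delta_0(\G')/d+1/Y)$ of the $t_n$. On summing over $d$, we see that the mean of $\min\{Y,\Delta_0(\G)\}$ is $\lap\Delta_0(\G')$. Together with $\Omega(\G)\leq Y$, this proves the claim.
\end{proof}

\begin{lemma}\label{lem:planeconics}
Let $\Pi$ be a plane of height $\eta\ll P$, and let $1\leq Y\ll P$. There are $O(\eta^4Y^6)$ integral quadratic forms $g$ on $\Pi$ with $|g|\leq Y$. The non-singular ones have $\lap\eta^4Y^5P$ zeros in $\Xi(P)$ in total.
\end{lemma}

\begin{proof}
The coefficients run over the box $|g_{ij}|\leq Ys_is_j$. By Lemma~\ref{lem:conic}, a non-singular form with matrix $\G$ has $\lap(P/Y)\Omega(\G)$ zeros in $\Xi(P)$. Now apply Lemma~\ref{lem:average}.
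\end{proof}

The next lemma saves a factor $Y$ over Heath-Brown's bound. Browning and Heath-Brown \cite{BH18} obtained such a saving for individual quadrics with large and nearly square-free discriminant. We follow their idea of slicing by planes, but use larger planes.

\begin{lemma}\label{lem:quadrics}
Let $1\leq Y\ll P^{1/4}$. There are $\lap Y^9P^2$ pairs $(Q,\x)$ such that $\x\in\Xi(P)$ and $Q\in\Lambda_2(\x)$ has rank at least $3$ and norm at most $Y$.
\end{lemma}

\begin{proof}
Put $T=P/Y$. If $\eta_3>T$, then $\x$ lies on a line $L$ of height $O(Y)$. By \eqref{eq:dets}, only $O(Y^7/H(L)^3)$ of our quadrics contain $L$, and the others meet it in at most two points. The number of such pairs is
\[
\ll\sum_{H(L)\ll Y}\left(\frac{Y^7P^2}{H(L)^4}+Y^{10}\right)\lap Y^7P^2+Y^{14}\ll Y^9P^2.
\]

Let $N'_Q$ count the zeros of $Q$ in $\Xi(P)$ with $\eta_3\leq T$, and let $\G$ be the matrix of $Q$. By Lemma~\ref{lem:average}, it suffices to prove that
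\begin{equation}\label{eq:NQ}
N'_Q\lap(P^2/Y)\,\Omega(\G).
\end{equation}
If $\Omega(\G)=Y$, this is Heath-Brown's bound. So assume that $\Omega(\G)<Y$, in which case $\det\G\neq0$.

We claim that each $\x$ counted by $N'_Q$ is a zero of $\gg T^3/P$ primitive linear forms $\ell$ with
\begin{equation}\label{eq:goodplane}
\|\ell\|\asymp T,\qquad|\ell^{t}(\adj\G)\ell|\gg T^2|\det\G|/Y.
\end{equation}
Consider the box $|t_i|\leq KT/\eta_i$ in a reduced basis of $\Lambda_1(\x)$. It has $\asymp T^3/P$ points and all its sides exceed $K$. For large $K$, at least half of these points are primitive. Also, at $7/8$ of the points any given real quadratic form has modulus comparable to its maximum on the box. Apply this to $\|\ell\|^2$ and to $\ell^t(\adj\G)\ell$. The eigenvalues of $\adj\G$ have modulus $\gg|\det\G|/Y$. Two of them have the same sign, and the span of the corresponding eigenvectors meets $\x^\perp$ non-trivially. The claim follows.

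The restriction of $Q$ to the plane $\ell=0$ has a matrix $\G_\ell$ of determinant $\ell^t(\adj\G)\ell$. Lemma~\ref{lem:conic} applies with $R_1R_2R_3\ll P^3/T$. Summing over the $\ell$ which satisfy \eqref{eq:goodplane}, we obtain
\[
\frac{T^3}{P}N'_Q\lap\sum_\ell\left(1+\Delta_0(\G_\ell)^{1/2}\left(\frac{Y^4}{|\det\G|}\right)^{1/3}\right).
\]
Expanding minors in a basis where $\ell=X_3$ shows that $\Delta_0(\G_\ell)$ divides the vector $(\adj\G)\ell$, and also $\det\G$. For $d\mid\det\G$, the condition $d\mid(\adj\G)\ell$ defines a lattice of index at least $d/\gcd(d,\Delta_0(\G))$. Since $d^{1/2}\ll Y^2\ll T$, we get
\[
\sum_\ell\Delta_0(\G_\ell)^{1/2}\ll\sum_{d\mid\det\G}d^{1/2}\left(\frac{T^4\gcd(d,\Delta_0(\G))}{d}+T^3\right)\lap T^4\Delta_0(\G)^{1/2}.
\]
Thus $N'_Q\lap PT(\Delta_0(\G)+Y^4/|\det\G|)$, which is \eqref{eq:NQ}.
\end{proof}

Suppose that $Q\in\Lambda_2(\x)$ has rank $1$ or $2$. Then either a rational linear factor of $Q$ vanishes at $\x$, or all the partial derivatives of $Q$ do. So there is an absolute constant $K_0\geq1$ such that
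\begin{equation}\label{eq:lowrank}
\eta_1\leq K_0\|Q\|.
\end{equation}

\begin{lemma}\label{lem:tail}
For $Y\geq1$, the number of $\x\in\Xi(P)$ with $\mu_9>Y$ is $\lap P^{4+2/9}/Y$.
\end{lemma}

\begin{proof}
This is trivial if $Y\leq P^{2/9}$. If $Y\geq P^{1/2}$, it follows from $\mu_9\leq\eta_3$ and Lemma~\ref{lem:shape}. In the remaining range we use $\mu_1\ll Y_1:=(P^2/Y)^{1/8}$. Either a shortest quadric has rank at least $3$, or $\eta_1\ll Y_1$. By Lemmas~\ref{lem:quadrics} and~\ref{lem:shape}, the number of vectors is
\[
\lap Y_1^9P^2+Y_1^3P^3=P^4(P^{2/9}/Y)^{9/8}+P^{15/4}Y^{-3/8}\ll P^{4+2/9}/Y.\qedhere
\]
\end{proof}

\section{The first moment}\label{sec:moment}

Changing the order of summation gives
\begin{equation}\label{eq:swap}
\sum_{V_F\in\mathcal F_A}N_F(B)=\frac14\sum_{\substack{\x\in\Z^4_{\mathrm{prim}}\\\|\x\|\leq B}}\cN^*(\Lambda_4(\x),A).
\end{equation}
Until further notice we assume that $B\leq A^{17}$. We divide the vectors into dyadic sets $\Xi(P)$ with $P\leq B$, and put
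\[
\rho=P^{2/9}/A,\qquad k=k(\x)=\dim I_2(A).
\]
Call $\x$ \emph{good} if $k=9$, that is, if $\mu_9\leq A$. Otherwise call it \emph{bad}.

\subsection*{The good contribution}
A good vector has $\|\x\|\ll A^{9/2}$, and Lemma~\ref{lem:primitive} applies to $\Lambda_4(\x)$. The good vectors therefore contribute
\[
\frac{C_{34}A^{34}}{4\zeta(34)}\sum_{\substack{\x\in\Z^4_{\mathrm{prim}}\\\|\x\|\leq B}}\frac{1+O(\min\{1,\mu_9/A\})}{\|\nu(\x)\|}+O(A^{20})
\]
to \eqref{eq:swap}, where the inner error term also accounts for extending the sum to bad vectors. By Lemma~\ref{lem:tail}, the sum of $\min\{1,\mu_9/A\}$ over $\Xi(P)$ is $\lap P^4\rho$. Moreover, $\sum_{\x}\|\nu(\x)\|^{-1}=\kappa_4\zeta(4)^{-1}\log B+O(1)$; see \cite[Section~3]{Zan}. The good contribution is thus
\begin{equation}\label{eq:good}
\frac{C_{34}\kappa_4}{4\zeta(34)\zeta(4)}A^{34}\log B+O_\eps(A^{34}+A^{33+\eps}B^{2/9}).
\end{equation}

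The same formula holds when $N_F$ is replaced by $N_F^\circ$. Indeed, the quartics containing a line over $\overline\Q$ form a fixed proper closed subset of $\p^{34}$. It is invariant under $\mathrm{GL}_4$, so it does not contain all the quartics through $\x$. By Lemma~\ref{lem:generic}, it contains only $O(n_4\mu_9/A)$ of the forms counted at a good $\x$.

\subsection*{The bad contribution}
Bad vectors occur only if $P\gg A$. In the lemmas below, the \emph{contribution} of a set of vectors means the sum of $n_4$ over its members in $\Xi(P)$. Our target is
\[
\mathcal E=A^{34}(\rho+\rho^9)=A^{33}P^{2/9}+A^{25}P^2.
\]
Note that $A^{34}\rho^e\leq\mathcal E$ for $1\leq e\leq9$, and in particular that $A^{29}P\leq\mathcal E$. Note also that $n_4\asymp A^{34}Z_4/P^4$ and $Z_2\asymp\rho^9n_2$. We distinguish three types of bad vector:
\begin{itemize}
\item type I: $\mu_1\geq A/K_0$;
\item type II: $\mu_1<A/K_0$ and $\eta_1>K_0\mu_1$;
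\item type III: $\mu_1<A/K_0$ and $\eta_1\leq K_0\mu_1$.
\end{itemize}
For type II, a shortest quadric has rank at least $3$, by \eqref{eq:lowrank}. For type III we have $\eta_1<A$, $k\geq4$ and $\mu_1\asymp\mu_4\asymp\eta_1$.

\begin{lemma}\label{lem:I}
The vectors of type I contribute $\lap A^{25}P^2+A^{19}P^3$.
\end{lemma}

\begin{proof}
Assume that $\x=(x_0,\y)$ is normalised. Let $m_d$ count the integral forms $g(X_1,X_2,X_3)$ of degree $d$ and norm at most $A$ such that $x_0\mid g(\y)$. Then
\begin{equation}\label{eq:slice}
n_d\ll n_{d-1}m_d,\qquad m_{d+1}\ll A^{d+2}m_d.
\end{equation}
For the first bound, write $F=g+X_0F'$. If $F(\x)=0$, then $x_0\mid g(\y)$, and $g$ determines $F'$ modulo $\Lambda_{d-1}(\x)$. For the second, fix the $d+2$ coefficients of the monomials not involving $X_1$, and use $\gcd(x_0,x_1)=1$.

For type I we have $n_2\lap1$, so $n_4\lap m_3m_4$. We sum $m_3m_4$ over all normalised vectors. If $m_4=1$ then $m_3=1$, so $m_3m_4\ll1+A^4(m_4-1)$ whenever $m_2=1$. By \eqref{eq:divisor}, these vectors give $\lap P^4+A^{19}P^3\ll A^{19}P^3$. For the others we use $m_3m_4\ll A^{13}m_2^2$. It remains to prove that
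\begin{equation}\label{eq:m2}
\sum_{m_2>1}m_2^2\lap A^6P^3+A^{12}P^2.
\end{equation}

Let $J$ be the span of the forms counted by $m_2$. If $\dim J\leq3$ and the shortest non-zero form has norm $\asymp Y$, then $m_2\ll(A/Y)^3$. By \eqref{eq:divisor}, this happens for $\lap Y^6P^3$ vectors. We obtain the first term in \eqref{eq:m2}.

Suppose that $\dim J\geq4$. By Bertini's theorem, a linear system of singular conics has a fixed line or a common singular point, and so its underlying vector space has dimension at most $3$. Thus $J$ contains a non-singular form. Apply Lemma~\ref{lem:generic} to pairs of forms. It shows that the rest of the sum in \eqref{eq:m2} is
\[
\lap\sum_{g,g'}\ \sum_{q\lap P}w(q).
\]
Here $g,g'$ are linearly independent quadratic forms of norm $O(A)$, the matrix $\G$ of $g$ is non-singular, and $w(q)$ is the number of primitive common zeros of $g$ and $g'$ in $(\Z/q\Z)^3$. The function $w$ is multiplicative.

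Let $R$ be the product of $2\det\G$ and a non-zero $2\times2$ minor of the coefficient vectors of $g$ and $g'$. For $p\nmid R$, B\'ezout's theorem and Hensel's lemma give $w(p^j)\leq4p^{2j-1}$. For any $r$ and any $a$ coprime to $r$, differencing and the Smith normal form give
\[
\Bigl|\sum_{\y\bmod r}e^{2\pi iag(\y)/r}\Bigr|^2\leq r^3\#\{\bm h\bmod r:\G\bm h\equiv\bm0\}\leq r^4\Delta_0(\G).
\]
By orthogonality, $w(q)\leq\tau(q)q^2\Delta_0(\G)^{1/2}$ for every $q$. Hence $w(q)\lap P^2\Delta_0(\G)^{1/2}/\rad(q')$, where $q'$ is the largest divisor of $q$ coprime to $R$. Rankin's trick gives $\sum_{q\lap P}1/\rad(q')\lap1$. Finally, $\Delta_0(\G)^{1/2}\ll\min\{A,\Delta_0(\G)\}$, which has mean $\lap1$ by Lemma~\ref{lem:average}. This gives the second term in \eqref{eq:m2}.
\end{proof}

\begin{lemma}\label{lem:II}
Fix $1\leq k\leq8$ and $1\leq\theta\leq\min\{2,9/k\}$. The sum of $Z_2^\theta$ over the vectors of type II in $\Xi(P)$ with this value of $k$ is $\lap P^4(\rho+\rho^9)$. The vectors of type II with $k\leq4$ contribute $\lap\mathcal E$, and those with $k\leq6$ contribute $\lap A^{28}P^2$.
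\end{lemma}

\begin{proof}
Restrict to $\mu_1\asymp Y=aP^{2/9}$, where $a\ll\min\{1,1/\rho\}$. By Lemma~\ref{lem:quadrics}, there are $\lap Y^9P^2=a^9P^4$ such vectors. They satisfy $n_2\ll(A/Y)^k$, that is, $Z_2\ll\rho^{9-k}a^{-k}$. The first claim follows from
\[
\rho^{(9-k)\theta}a^{9-k\theta}\ll\begin{cases}\rho,&\rho\leq1,\\ \rho^{9\theta-9},&\rho\geq1.\end{cases}
\]
Lemma~\ref{lem:castelnuovo} gives $Z_4\lap Z_2^2$, so the second claim is the case $\theta=2$. The same inequality reads $n_4\lap A^{16}n_2^2$. For $k\leq6$ the contribution is therefore $\lap A^{16}(A/Y)^{12}Y^9P^2\ll A^{28}P^2$.
\end{proof}

\begin{lemma}\label{lem:III}
The vectors of type III with $k=4$ contribute $\lap\mathcal E+A^{20}P^3$.
\end{lemma}

\begin{proof}
We may assume that $A$ is large. Restrict to $\eta_1\asymp\eta$, and let $\ell$ be a shortest form in $\Lambda_1(\x)$. As $k=4$, we have $n_2\asymp(A/\eta)^4$, and every form in $\Lambda_1(\x)$ independent of $\ell$ has norm greater than $A$.

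Normalise $\x$, and permute the coordinates so that $\ell$ involves $X_3$. Then $\x$ is determined by $\x'=(x_0,x_1,x_2)$ and $\ell$, and there are $\lap\eta^4$ choices for $\ell$. Moreover,
\begin{equation}\label{eq:norelation}
\text{no non-zero integral linear form of norm at most $A^{4/5}$ vanishes at $\x'$.}
\end{equation}

Put $W=\min\{A^2,P^{4/9}\}$. For a primitive linear form $u(X_1,X_2)$, write $v(u)=|x_0|/\gcd(x_0,u(x_1,x_2))$. We claim that, after permuting $x_0,x_1,x_2$, we have
\begin{equation}\label{eq:W}
\|u\|^5v(u)>W\quad\text{for all $u$.}
\end{equation}
If this fails for $u$, then $v(u)u(x_1,x_2)=v'x_0$ for an integer $v'\lap W$. This relation defines a line of height $\lap W$ in $\p^2$. The line passes through $\x'$ and through the point $X_0=u=0$, which has height at most $W^{1/5}$. Suppose that this happens for each of the three choices of $x_0$. The three lines then coincide, since otherwise $\|\x'\|\lap W^2\leq P^{8/9}$. The three points do not all coincide, since they lie on the three coordinate lines. The common line therefore has height at most $W^{2/5}\leq A^{4/5}$, contrary to \eqref{eq:norelation}.

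Let $r_d$ count the integral binary forms $g$ of degree $d$ and norm at most $A$ with $x_0\mid g(x_1,x_2)$. On fixing the coefficients of the monomials involving $X_3$, we get $m_3\ll A^6r_3$ and $m_4\ll A^{10}r_4$. By \eqref{eq:slice}, our contribution is
\[
\lap A^{20}\sum_{\x'}r_3r_4,
\]
summed over normalised triples satisfying \eqref{eq:W}. Let $J_d$ be the span of the forms counted by $r_d$. There are four cases, and we use \eqref{eq:divisor} in the first three.

If $J_3=0$, then $r_3=1$ and $\sum r_4\lap P^3+A^5P^2$.

If $\dim J_3$ is $1$ or $2$, suppose that the shortest non-zero cubic has norm $\asymp Y$. Then $r_3\ll(A/Y)^2$, and $r_4\ll Ar_3$ as in \eqref{eq:slice}. There are $\lap Y^4P^2$ such triples, so $\sum r_3r_4\lap A^5P^2$.

If $\dim J_3\geq3$ and $\dim J_4=5$, then $r_4\ll A^5/P$, because the relevant lattice has determinant $|x_0|$. As $\sum r_3\lap A^4P^2$, we get $\sum r_3r_4\lap A^9P$.

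In the remaining case $\dim J_3=3$, and a non-zero functional $\phi$ on binary quartics vanishes on $J_4\supset X_1J_3+X_2J_3$. The functionals $\phi(X_1\,\cdot\,)$ and $\phi(X_2\,\cdot\,)$ on cubics are then linearly dependent. So $\phi$ is a multiple of evaluation at the zero of a primitive linear form $u$, and $J_3$ and $J_4$ consist of all multiples of $u$. The condition $x_0\mid(uh)(x_1,x_2)$ says that $v=v(u)$ divides $h(x_1,x_2)$. Hence $r_d\asymp A^d/(\|u\|^dv)$ for $d=3,4$. Given $u$ and $v$, we have $x_0=tv$ with $t\mid u(x_1,x_2)$, which allows $\lap\sum_tP^2/|t|\lap P^2$ triples. By \eqref{eq:W},
\[
\sum r_3r_4\lap A^7P^2\sum_{\|u\|^5v>W}\frac1{\|u\|^7v^2}\lap\frac{A^7P^2}{W}.
\]

In total we obtain $\lap A^{20}P^3+A^{25}P^2+A^{29}P+A^{27}P^{14/9}$. The last term equals $A^{34}\rho^7$, so the lemma follows.
\end{proof}

Call $\x$ \emph{linear} if $I_4(A)\subset\mathcal I_4(L)$ for some rational line $L$ through $\x$. A linear vector is never counted by $N_F^\circ$ when $V_F\in\mathcal F_A$.

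\begin{lemma}\label{lem:large}
The non-linear vectors of types II and III with $5\leq k\leq8$ contribute $\lap\mathcal E$.
\end{lemma}

\begin{proof}
We first treat the three extremal cases of Lemma~\ref{lem:macaulay}.

\smallskip
\emph{Case 1: $I_2(A)=\mathcal I_2(L)$ for a line $L$.}
Let $s_1,s_2$ be the minima of $L(\Z)$, and put $D=s_1s_2$. The minima of $\Lambda_4(L)$ are at most $A$. So at most $O(A^{30}/D^{10})$ quartics of norm at most $A$ have any given restriction to $L$. The primitive linear form on $L$ vanishing at $\x$ has size $\asymp P/D$. If $F$ is counted by $n_4$, then $F|_L$ is this form times an integral cubic $g$ with $|g|\ll AD/P$. Counting these cubics gives
\[
Z_4\ll\prod_{i=0}^3\max\left\{1,\frac{P}{ADs_1^{3-i}s_2^i}\right\}.
\]
Since $\x$ is not linear, some $g$ is non-zero, and so
\begin{equation}\label{eq:nonzero}
P\ll As_1s_2^4.
\end{equation}
If $P\leq As_1^4s_2$, then $Z_4\ll1$, and there are $\lap P^4\rho$ bad vectors by Lemma~\ref{lem:tail}. Otherwise $D\leq P/A$, so $O(s_1^4s_2^2P^2)$ vectors belong to given dyadic values of $s_1,s_2$. By \eqref{eq:nonzero}, the sum of $Z_4$ over them is
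\[
\ll s_1^4s_2^2P^2\left(\frac P{As_1^4s_2}+\frac{P^2}{A^2s_1^7s_2^3}+\frac{P^3}{A^3s_1^9s_2^6}\right)\ll\frac{P^4}{A^2}\leq P^4\rho.
\]

\smallskip
\emph{Case 2: $k=6$ and $z_4(A)=5$.}
Here $I_4(A)\subset\mathcal I_4(L)$ for a line $L$, which cannot contain $\x$. Comparing dimensions, $I_4(A)$ is the kernel of evaluation at $\x$ on $\mathcal I_4(L)$. Choose $\ell\in\Lambda_1(L)$ with $\ell(\x)\neq0$ and $\|\ell\|\ll H(L)$. The forms $\ell X_i^3$ show that evaluation on $\Lambda_4(L)$ has norm $\gg|\ell(\x)|P^3/H(L)$, and that its image contains $\ell(\x)\Z$. By \eqref{eq:dets}, its kernel has determinant $\gg P^3$. Thus $n_4\ll A^{29}/P^3$, and the contribution is $O(A^{29}P)$.

\smallskip
\emph{Case 3: $k=5$ and $z_4(A)=8$.}
Here $I_4(A)=\mathcal I_4(\mathcal C)$, where $\mathcal C$ is defined by a primitive quadratic form $g$ on a plane $\Pi$. Restrict to $H(\Pi)\asymp\eta$ and $|g|\asymp R$. Since $\x$ is not linear, $\mathcal C$ is smooth or a pair of conjugate lines. In particular, the matrix of $g$ has a non-zero $2\times2$ minor, which forces $R\gg1/\eta$.

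The integral quartics vanishing on $\mathcal C$ form an extension of $\Lambda_4(\Pi)$, whose quotient is $g$ times the lattice of integral quadratic forms on $\Pi$. Its determinant is $\asymp\eta^{20}\cdot R^6\eta^{-4}$. Hence $n_4\asymp A^{26}/(\eta^{16}R^6)$, and $\eta,R\ll A^{O(1)}$. There are $O(\eta^8\max\{1,R^6\})$ such conics. By Lemma~\ref{lem:conic}, each has $\lap P$ points in $\Xi(P)$. The contribution is
\[
\lap A^{26}P\eta^{-8}\max\{R^{-6},1\}\ll A^{26}P.
\]

\smallskip
\emph{Case 4: the remaining vectors.}
Put $\theta=7/4,\,3/2,\,1,\,1$ for $k=5,6,7,8$ respectively. We claim that $z_4(Y)\leq\theta z_2(Y)$ for all $Y\geq A$. Recall that $z_2(A)=9-k$, and that $z_2$ and $z_4$ are non-increasing. We apply Lemma~\ref{lem:macaulay}.
\begin{itemize}
\item If $z_2(Y)\leq1$, then $z_4(Y)\leq z_2(Y)$.
\item If $z_2(Y)=2$, then $z_4(Y)\leq3$, since otherwise $I_4(A)\subset I_4(Y)=\mathcal I_4(L)$ and $\x$ is linear. If in addition $k=7$, then $z_4(Y)\leq2$, since Case~1 is excluded.
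\item If $z_2(Y)=3$, then $z_4(Y)\leq5$. If in addition $k=6$, then $z_4(Y)\leq4$, since Case~2 is excluded.
\item If $z_2(Y)=4$, then $k=5$, and $z_4(Y)\leq7$ since Case~3 is excluded.
\end{itemize}
This proves the claim. By \eqref{eq:Z} we have $Z_4\ll Z_2^\theta$. As $k\theta\leq9$, Lemma~\ref{lem:II} deals with type II.

For type III, restrict to $\eta_1\asymp\eta=aP^{2/9}$ and $\mu_5\asymp\mu=bP^{2/9}$. Then
\begin{equation}\label{eq:ab}
a\ll1,\qquad a\ll b\ll1/\rho,\qquad a^4b^5\ll1,\qquad Z_2\ll\rho^{9-k}a^{-4}b^{4-k}.
\end{equation}
The vector $\x$ lies on one of $O(\eta^4)$ planes $\Pi$ of height $\asymp\eta$. Five independent quadrics cannot all vanish on $\Pi$, so $\x$ is a zero of a non-zero integral quadratic form $g$ on $\Pi$ with $|g|\ll\mu$.

By Lemma~\ref{lem:planeconics}, the forms $g$ which are irreducible over $\Q$ account for $\lap\eta^8\mu^5P\leq P^4a^8b^5$ vectors, since each singular one has only one rational point. If $g=g_1g_2$ with integral linear factors and $g_1(\x)=0$, then $|g_2|\gg1/\eta$, and so $|g_1|\ll\mu\eta$. Lifting $g_1$ to $\Z^4$ gives $\eta_2\ll\mu\eta$. By Lemma~\ref{lem:shape}, this accounts for $\ll\eta^6\mu^2P^2\ll P^4a^7b^2$ vectors. Now \eqref{eq:ab} gives the following upper bounds, up to constant factors.
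\[
\begin{array}{c|c|c}
k&a^8b^5Z_2^\theta&a^7b^2Z_2^\theta\\\hline
5&\rho^7ab^{13/4}\ll\rho^{15/4}&\rho^7b^{1/4}\ll\rho^{27/4}\\
6&\rho^{9/2}a^2b^2\ll\rho^{5/2}&\rho^{9/2}a/b\ll\rho^{9/2}\\
7&\rho^2a^4b^2\ll\rho^2&\rho^2a^3/b\ll\rho^2\\
8&\rho a^4b\ll\rho&\rho a^3/b^2\ll\rho
\end{array}
\]
Every entry is $O(\rho+\rho^9)$, which completes the proof.
\end{proof}

The last estimate separates the plane term of Theorem~\ref{thm:all} from its error term.

\begin{lemma}\label{lem:plane}
Consider the vectors with $\eta_1\leq A<\eta_2$ and $I_4(A)\neq\mathcal I_4(\Pi)$, where $\Pi$ is the unique plane of height at most $A$ through $\x$. They contribute $\lap A^{29}P^2$.
\end{lemma}

\begin{proof}
Restrict to $\eta_1\asymp\eta$. Then $n_1\asymp A/\eta$, and $Z_3\lap Z_1^3$ gives $n_3\lap A^{13}/\eta^3$.

Some form in $I_4(A)$ is non-zero on $\Pi$, and so vanishes on at most four lines in $\Pi$. After one of a fixed finite set of unimodular changes of variables, we may assume that $x_0\neq0$ and that this form is non-zero on the line $L=\Pi\cap\{X_0=0\}$. We may also assume that $\Pi$ has equation $\sum a_iX_i=0$ with $a_3\neq0$. By Lemma~\ref{lem:generic}, it suffices to count the pairs $(F,\x)$ with $F(\x)=0$, $\|F\|\ll A$ and $F|_L\neq0$.

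Write $F=g(X_1,X_2,X_3)+X_0F'$. There are $O(\eta^4A^{15})$ choices for $\Pi$ and $g$. The binary form $g(a_3X_1,a_3X_2,-a_1X_1-a_2X_2)$ is non-zero, and $x_0$ divides its value at $(x_1,x_2)$. By \eqref{eq:divisor}, there are $\lap P^2$ choices for $\x$. There are then $O(n_3)$ choices for $F'$. The total is $\lap\eta A^{28}P^2\ll A^{29}P^2$.
\end{proof}

\subsection*{Lines and planes}
Let $\mathcal L$ be the set of $\x$ such that $I_2(A)=\mathcal I_2(L)$ and $I_4(A)=\mathcal I_4(L)$ for some line $L$. Let $\mathcal P$ be the set of $\x$ such that $I_4(A)=\mathcal I_4(\Pi)$ for some plane $\Pi$ of height at most $A$. These are disjoint sets of bad vectors. Since $L(\Z)$ and $\Pi(\Z)$ have minima at least $1$, lattice point counting and M\"obius inversion give the uniform estimates
\begin{equation}\label{eq:linearcounts}
\cN^*(L(\Z),B)=\frac{C_2B^2}{\zeta(2)H(L)}+O(B\log B),\qquad
\cN^*(\Pi(\Z),B)=\frac{C_3B^3}{\zeta(3)H(\Pi)}+O(B^2).
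\end{equation}

A vector in $\mathcal L$ adds $\frac14\cN^*(\Lambda_4(L),A)\ll A^{30}/H(L)^{10}$ to \eqref{eq:swap}. So the lines with $H(L)>A/K$ add $O(A^{24}B^2)$ in total. If $H(L)\leq A/K$, then $I_2(A)\supset\mathcal I_2(L)$ for every $\x$ on $L$. The argument for \eqref{eq:nonzero} shows that such an $\x$ has $I_4(A)=\mathcal I_4(L)$, and hence lies in $\mathcal L$, unless $\|\x\|\ll AH(L)^4$. There are $O(A^2H(L)^7)$ exceptions on $L$, and including them changes the sum by
\[
\ll A^{32}\sum_{H(L)\leq A}H(L)^{-3}\ll A^{33}.
\]
We insert Lemma~\ref{lem:primitive} and \eqref{eq:linearcounts}, and complete the sum over $L$ using \eqref{eq:dets}. Since $A^{30}B\log B\ll A^{34}+A^{29}B^2$, the part of \eqref{eq:swap} coming from $\mathcal L$ is
\begin{equation}\label{eq:lines}
\frac{C_{35}}{2\zeta(35)}c_{\mathrm{line}}A^{30}B^2+O(A^{34}+A^{29}B^2).
\end{equation}

In the same way, for all $A,B\geq2$,
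\begin{equation}\label{eq:planes}
\frac14\sum_{H(\Pi)\leq A}\cN^*(\Lambda_4(\Pi),A)\,\cN^*(\Pi(\Z),B)
=\frac{C_{35}}{2\zeta(35)}c_{\mathrm{plane}}A^{20}B^3+O(A^{19}B^3+A^{20}B^2).
\end{equation}
The left side consists of the part of \eqref{eq:swap} coming from $\mathcal P$, together with terms for which $\x\notin\mathcal P$. Those with $\eta_2>A$ are covered by Lemma~\ref{lem:plane}. If $\eta_2\leq A$, then $\x$ lies on one of $O(A^4)$ lines in $\Pi$, and these terms add $O(A^{24}B^2)$. So the part coming from $\mathcal P$ equals \eqref{eq:planes} up to an error $O_\eps(A^{29+\eps}B^2)$.

\subsection*{Completion of the proofs}
We will use the inequality
\begin{equation}\label{eq:absorb}
A^{33+\eps}B^{2/9}\leq A^{34}+A^{25+9\eps}B^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Linear vectors can be ignored. Lemmas~\ref{lem:I}--\ref{lem:large} cover all other bad vectors. Since $P\leq A^5$, we have $A^{20}P^3\leq A^{25}P^2$, so these vectors contribute $\lap\mathcal E$. Sum over dyadic $P\leq B$, add \eqref{eq:good}, apply \eqref{eq:absorb} and divide by \eqref{eq:family}.
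\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that $B\leq A^{17}$, and consider the bad vectors outside $\mathcal L\cup\mathcal P$. Lemma~\ref{lem:I} covers type I, and Lemma~\ref{lem:II} covers type II with $k\leq6$. A vector of type III with $k\leq6$ has $\eta_1\leq A<\eta_2$, so it is covered by Lemma~\ref{lem:plane}. A linear vector has $I_2(A)\subset\mathcal I_2(L)$, so it belongs to $\mathcal L$ if $k\geq7$. Hence Lemma~\ref{lem:large} covers the rest. Altogether these vectors add
\[
O_\eps\bigl(A^\eps(A^{33}B^{2/9}+A^{29}B^2+A^{19}B^3)\bigr)
\]
to \eqref{eq:swap}. We combine this with \eqref{eq:good} and \eqref{eq:lines}--\eqref{eq:absorb}, and divide by \eqref{eq:family}. The theorem follows in this range, since $(\log B)/A^2\ll1/A$.

Now let $B>A^{17}$. Applying Heath-Brown's bound to the non-linear components of $V_F$, we have
\[
N_F(B)=\frac12\sum_{\Pi\subset V_F}\cN^*(\Pi(\Z),B)+O(B^{2+1/17}),
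\]
where the sum is over rational planes. Only $O(A^4)$ surfaces in $\mathcal F_A$ contain a rational plane of height greater than $A$. Moreover, $A^{35}B^{2+1/17}\leq A^{19}B^3$. By \eqref{eq:planes},
\[
\E_A(N_F(B))=c_{\mathrm{plane}}\frac{B^3}{A^{15}}+O\left(\frac{B^3}{A^{16}}\right).
\]
In this range the other two main terms are also $O(B^3/A^{16})$.
\end{proof}

Corollary~\ref{cor:all} follows, because each error term in Theorem~\ref{thm:all} is of smaller order than the corresponding main term.

\section{Minimal height of a rational point}\label{sec:height}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The surfaces containing a line lie in a proper closed subset of $\p^{34}$, so there are $O(A^{34})$ of them in $\mathcal F_A$. Any other surface with $M(V_F)\leq B$ has $N_F^\circ(B)\geq1$. For $2\leq B\leq A^5$, Theorem~\ref{thm:open} therefore gives
\[
\frac{\#\{V\in\mathcal F_A:M(V)\leq B\}}{\#\mathcal F_A}\ll_\eps\frac{\log B}{A}+\frac{B^2}{A^{10-\eps}}.
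\]
We may assume that $\eps<1$, and we take $B=A^{5-\eps}$. Then $H(V)^{5-\eps}\leq B$ for all $V\in\mathcal F_A$, and the right side tends to $0$ as $A\to\infty$.
\end{proof}

\end{document}
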